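\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hc}{\mathcal{H}_{\infty}}
\newcommand{\Lr}{\Lambda_{\mathrm{r}}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}

\title[Shrinking targets and Hausdorff content]{Shrinking Targets and Hausdorff Content for Countable Markov Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
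Let $T$ be an expanding Markov map of the interval with countably many branches and repeller $\Lambda$. We study the Hausdorff dimension of the set of points whose orbits enter a shrinking ball around $y$ infinitely often. Reeve found this dimension when all branches are full and $y\in\Lambda$, and left open the case of a general transition matrix. We prove that his formula holds for every irreducible matrix and every radial point $y$, and that it can fail at other points of $\Lambda$. We then give a pressure formula involving the decay of Hausdorff content at $y$. It applies to all $y\in\Lambda$ and, when the branches are full, to all $y\in[0,1]$. It gives the exact dimension except in one explicit degenerate case, where we obtain two bounds. These cannot be improved: there are maps with a common pressure function and a common decay exponent whose dimensions fill the interval between them.
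\end{abstract}

\maketitle

\section{Introduction}

A typical orbit of an ergodic system $(X,T,\mu)$ returns again and again to any set of positive measure. If the set is replaced by a sequence of balls whose measures are summable, then almost no orbit does so. The orbits which still succeed form a null set, and one asks for its Hausdorff dimension.

Hill and Velani \cite{HV1,HV2} answered this question for expanding rational maps. The dimension is the zero of a pressure function, and it does not depend on the centre $y$ of the balls. For maps with infinitely many full branches, Urba\'nski \cite{U} obtained the same formula for a restricted class of centres, and Reeve \cite{R} obtained it for all $y$ in the repeller $\Lambda$. The Gauss map was treated by Li, Wang, Wu and Xu \cite{LWWX}, and more recently by He \cite{He}. Meli\'an \cite{Me} proved a Bowen-type formula for countable Markov maps with the big image property, in the presence of weak Gibbs measures. See \cite{HHL} for a recent survey.

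Reeve's paper leaves two questions. First, he shows that the formula can fail when $y\in\overline{\Lambda}\setminus\Lambda$, but does not say what replaces it. Second, he remarks that finitely primitive transition matrices can be handled by his method, and leaves general countable matrices open \cite[Section 7]{R}.

We treat the two questions together. The centre enters the answer through an exponent $\theta_y(s)$, which measures how quickly the $s$-dimensional Hausdorff content of the radial part of $\Lambda$ decays in small balls around $y$. Apart from one degenerate case, the dimension is
\[
\inf\{s>0: P(-s\log|T'|-\theta_y(s)\varphi)\le 0\},
\]
where the potential $\varphi$ prescribes the rate of shrinking. The classical formula corresponds to $\theta_y(s)=s$. In the degenerate case we prove that the pressure and $\theta_y$ do not determine the dimension. We need neither Gibbs measures nor big images, and the pressure may be infinite.

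\section{Statement of results}

Let $\A$ be a finite or countable alphabet and let $A$ be an irreducible $0$--$1$ matrix indexed by $\A$ which is not a single cycle. A word $\omega=\omega_1\cdots\omega_n$ is \emph{admissible} if $A_{\omega_k\omega_{k+1}}=1$ for $1\le k<n$. We write $|\omega|=n$, and denote the set of such words by $\Sigma_n$. The length of an interval $I$ is written $|I|$.

\begin{defn}[Expanding Markov map]\label{map}
Let $\{V_i\}_{i\in\A}$ be disjoint non-empty open subintervals of $(0,1)$ and let $T:\bigcup_iV_i\to(0,1)$. For $\omega\in\Sigma_n$ define the \emph{cylinder} $V_\omega:=\bigcap_{k=1}^nT^{-(k-1)}V_{\omega_k}$. We call $T$ an expanding Markov map if the following hold.
\begin{enumerate}
\item Each $T|_{V_i}$ is a $C^1$ diffeomorphism onto its image, and $T(V_i)\supseteq V_j$ whenever $A_{ij}=1$.
\item There are $c>0$ and $\xi>1$ with $|(T^n)'|\ge c\xi^n$ on $V_\omega$ for all $n$ and $\omega\in\Sigma_n$.
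\item There is a non-decreasing real sequence $\kappa_n=o(n)$ which bounds the oscillation of $\log|(T^n)'|$ on $V_\omega$ for all $\omega\in\Sigma_n$.
\end{enumerate}
We call $T$ \emph{full-branched} if $A\equiv1$ and $T(V_i)=(0,1)$ for all $i$.
\end{defn}

The repeller is $\Lambda:=\bigcap_n\bigcup_{\omega\in\Sigma_n}V_\omega$. The maps of \cite{R} are the full-branched ones; our use of open intervals changes $\Lambda$ by at most a countable set. Each $x\in\Lambda$ has an itinerary $x_1x_2\cdots$ given by $T^{n-1}x\in V_{x_n}$.

We say that $x\in\Lambda$ is \emph{radial} if there is a symbol $b$ such that $x_nb$ is admissible for infinitely many $n$. The set $\Lr$ of radial points contains every point whose itinerary repeats some symbol infinitely often. We have $\Lr=\Lambda$ when $A\equiv1$, and more generally when $A$ is finitely irreducible in the sense of \cite{MU}.

\begin{defn}[Shrinking potential]
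Given $\varphi:\Lambda\to[0,\infty)$, put $S_n\varphi:=\sum_{k=0}^{n-1}\varphi\circ T^k$. We call $\varphi$ a shrinking potential if
\begin{enumerate}
\item for a suitable choice of $(\kappa_n)$ as above, $S_n\varphi$ oscillates by at most $\kappa_n$ on $\Lambda\cap V_\omega$ for all $\omega\in\Sigma_n$;
\item $S_n\varphi(x)\to\infty$ for every $x\in\Lambda\setminus\Lr$.
\end{enumerate}
\end{defn}

Condition (1) is the tempered distortion condition of \cite{R}. Condition (2) is vacuous for full-branched maps, and it holds whenever $\inf\varphi>0$. The shrinking target set is
\[
\D_y(\varphi):=\{x\in\Lambda:|T^nx-y|<e^{-S_n\varphi(x)}\text{ for infinitely many }n\}.
\]
A constant potential $\alpha>0$ gives the radii $e^{-n\alpha}$.

Let $\psi:=\log|T'|$. For $\omega\in\Sigma_n$ put $\psi_\omega:=\sup_{V_\omega}S_n\psi$ and $\varphi_\omega:=\sup_{\Lambda\cap V_\omega}S_n\varphi$.

\begin{defn}[Pressure]
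For $a,b\in\A$ and $s,t\ge0$ let
\[
Z_n^{ab}(s,t):=\sum_{\substack{\omega\in\Sigma_n,\ \omega_1=a\\ \omega b\text{ admissible}}}e^{-s\psi_\omega-t\varphi_\omega},
\qquad
P(-s\psi-t\varphi):=\limsup_{n\to\infty}\frac1n\log Z_n^{aa}(s,t).
\]
\end{defn}

This is the Gurevich pressure \cite{Sa}. It does not depend on $a$, and for full-branched maps it agrees with the pressure in \cite{R}. Set
\[
s(\varphi):=\inf\{s>0:P(-s\psi-s\varphi)\le0\},\qquad \delta:=\inf\{s>0:P(-s\psi)\le0\}.
\]

\begin{theorem}[Reeve {\cite[Theorem 3]{R}}]\label{Reeve}
If $T$ is full-branched and $\varphi$ is a shrinking potential, then $\dimH\D_y(\varphi)=s(\varphi)$ for all $y\in\Lambda$.
\end{theorem}

Our first result removes the restriction on the transition matrix.

\begin{theorem}\label{radial}
Let $T$ be any expanding Markov map and $\varphi$ a shrinking potential. Then $\dimH\D_y(\varphi)=s(\varphi)$ for all $y\in\Lr$.
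\end{theorem}

Other centres require a new formula. We first specify the centres to which it applies.

\begin{defn}[Accessibility]\label{access}
A set $U\subseteq\R$ is accessible if there is a finite set $F\subseteq\A$ such that, for every $j$ with $V_j\cap U\ne\emptyset$,
\begin{enumerate}
\item $A_{fj}=1$ for some $f\in F$;
\item whenever $A_{ij}=1$, we have $A_{if}=1$ for some $f\in F$.
\end{enumerate}
A point is accessible if it has an accessible neighbourhood.
\end{defn}

Each $V_j$ is accessible, so \emph{every $y\in\Lambda$ is accessible, whatever the matrix}. If $T$ is full-branched, or if $A$ is finitely irreducible, then \emph{every $y\in[0,1]$ is accessible}.

Let $\Hc^s(E)$ denote the infimum of $\sum_k|I_k|^s$ over all countable covers of $E$ by open intervals. For $s>0$ define
\[
\theta_y(s):=\liminf_{r\to0}\frac{\log\Hc^s(\Lr\cap B(y,r))}{\log r}\in[s,\infty],
\]
and let
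\[
s_y(\varphi):=\inf\{s>0:P(-s\psi-t\varphi)\le0\text{ for some finite }t\in[0,\theta_y(s)]\}.
\]
When $\theta_y(s)$ is finite, the condition says simply that $P(-s\psi-\theta_y(s)\varphi)\le0$. Two further numbers single out the degenerate case:
\begin{align*}
\gamma_y&:=\inf\{s>0:\theta_y(s)=\infty\},\\
s_\infty(\varphi)&:=\inf\{s>0:P(-s\psi-t\varphi)\le0\text{ for some finite }t\ge0\}.
\end{align*}
For a constant $\alpha>0$, the number $s_\infty(\alpha)$ is the exponent at which $P(-s\psi)$ becomes finite. The following is our main theorem.

\begin{theorem}\label{main}
Let $T$ be an expanding Markov map, $\varphi$ a shrinking potential and $y$ an accessible point.
\begin{enumerate}[(a)]
\item If $s_\infty(\varphi)\le\gamma_y$, then $\dimH\D_y(\varphi)=s_y(\varphi)$.
\item If $\gamma_y<s_\infty(\varphi)$, then $\gamma_y\le\dimH\D_y(\varphi)\le s_y(\varphi)=s_\infty(\varphi)$.
\end{enumerate}
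\end{theorem}

Case (b) needs two things at once: the content at $y$ must decay faster than every power of $r$, and no multiple of $\varphi$ can bring the pressure down to zero. It is easily excluded in the usual situations.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main} we have $\dimH\D_y(\varphi)=s_y(\varphi)$ under any one of these conditions:
\begin{enumerate}[(i)]
\item $\varphi\ge\epsilon\psi$ on $\Lambda$ for some $\epsilon>0$;
\item $\inf\varphi>0$ and $P(-s\psi)<\infty$ for all $s>0$, as happens when the entropy $P(0)$ is finite;
\item $T$ is full-branched and, for some $C\geq 1$ and arbitrarily small $r$, the ball $B(y,r)$ contains a cylinder of length at least $r^C$.
\end{enumerate}
In particular, if $\psi\ge0$, then for all accessible $y$ and all $\alpha>0$,
\begin{equation}\label{jarnik}
\dimH\D_y(\alpha\psi)=\inf\{s>0:s+\alpha\theta_y(s)\ge\delta\}.
\end{equation}
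\end{corollary}

The dependence on $y$ already shows up in Diophantine approximation.

\begin{example}\label{powers}
Fix an integer $k\ge2$. Let $\Lambda$ be the set of irrationals in $(0,1)$ all of whose partial quotients are $k$-th powers, so that $\delta=\dimH\Lambda$ \cite{MU}. For $v>2$ let $J(v)$ be the set of $x\in\Lambda$ with $|x-p/q|<q^{-v}$ for infinitely many rationals $p/q$. Then
\[
\dimH J(v)=\min\left\{\frac{2\delta}{v},\ \frac{\delta+(v-2)/(2k)}{v-1}\right\}.
\]
The first term is the value given by $s(\varphi)$. The second is strictly smaller on the non-empty range $2<v<2k\delta$. Transitions of this kind are known at parabolic points of Kleinian groups \cite{HV3} and of rational maps \cite{SUZ}.
\end{example}

One would like to have a formula in case (b) as well. There can be none in terms of the pressure and $\theta_y$.

\begin{theorem}\label{sharp}
There are piecewise affine full-branched maps $T_d$, $0\le d\le\frac12$, which all have the same branch lengths and coincide on $(0,\frac14)$, such that for every $\alpha>0$
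\[
\theta_0\equiv\infty,\qquad\gamma_0=0,\qquad s_\infty(\alpha)=\tfrac12,\qquad\dimH\D_0(\alpha)=d.
\]
\end{theorem}

Finally, the hypotheses on $y$ in Theorems \ref{radial} and \ref{main} cannot be dropped.

\begin{theorem}\label{CE}
Each of the following occurs for some piecewise affine expanding Markov map.
\begin{enumerate}[(i)]
\item The matrix $A$ is aperiodic with finite entropy, and for some $y\in\Lambda$ we have $\dimH\D_y(\alpha)=0<s(\alpha)$ for all $\alpha>0$.
\item The map is full-branched, $\overline\Lambda=[0,1]$, and $\dimH\D_0(\alpha)=0<s(\alpha)$ for all $\alpha>0$.
\item The point $0$ is not accessible, and $s_0(\alpha)\le s(\alpha)<1=\dimH\D_0(\alpha)$ for all small $\alpha>0$.
\end{enumerate}
\end{theorem}

Part (ii) shows that \cite[Theorem 4]{R}, which asserts the formula $s(\varphi)$ for all $y$ whenever $\overline\Lambda=[0,1]$, is false as stated. The proof of \cite[Lemma 5.2]{R} uses that the cylinders have full total length, and this does not follow from density. The statement is correct under the hypothesis $\sum_i|V_i|=1$; see Section \ref{remarks}. A failure of the pressure formula at special centres has also been found by Ji \cite{Ji} for a quadratic polynomial, where the cause is the critical orbit.

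Section \ref{prelim} collects the tools and introduces a more general class of targets. The upper and lower bounds for these are proved in Sections \ref{UBS} and \ref{LBS}. In Section \ref{deduce} we deduce Theorems \ref{radial} and \ref{main}, together with Corollary \ref{cor} and Example \ref{powers}. Section \ref{CES} contains the proofs of Theorems \ref{sharp} and \ref{CE}, and Section \ref{remarks} some extensions.

\section{Inverse branches, pressure and measures}\label{prelim}

For $\omega\in\Sigma_n$ let $\phi_\omega:T(V_{\omega_n})\to V_\omega$ be the inverse of $T^n|_{V_\omega}$. Definition \ref{map} gives
\begin{equation}\label{der}
e^{-\psi_\omega}\le|\phi_\omega'|\le e^{-\psi_\omega+\kappa_n},\qquad
|V_\omega|\le\min\{e^{-\psi_\omega+\kappa_n},c^{-1}\xi^{-n}\}.
\end{equation}
If $\omega\tau$ is admissible, then $\psi_{\omega\tau}\le\psi_\omega+\psi_\tau$ and $\varphi_{\omega\tau}\le\varphi_\omega+\varphi_\tau$.

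Each infinite admissible sequence determines a point, namely the intersection of the closures of its cylinders. Unless this point is one of the countably many endpoints of cylinders, it lies in $\Lambda$ and has the given sequence as its itinerary. Since $A$ is irreducible and not a cycle, every cylinder meets $\Lambda$.

A \emph{loop at $a$} is a word $\beta$ with $\beta_1=a$ for which $\beta a$ is admissible. Applying Definition \ref{map}(2) to high powers of $\beta$ shows that $\psi_\beta\ge|\beta|\log\xi>0$. We abbreviate $P(-s\psi-t\varphi)$ to $P(s,t)$.

\begin{lemma}\label{pressure}
Let $s,t\ge0$.
\begin{enumerate}[(i)]
\item For each $a\in\A$ we have $P(s,t)=\sup_n\frac1n\log Z_n^{aa}(s,t)$. In particular $P$ is lower semicontinuous.
\item If $P(s,t)<\infty$ and $b,b'\in\A$, then $Z_n^{bb'}(s,t)\le Ce^{nP(s,t)}$ with $C$ independent of $n$.
\item $P$ is non-increasing in $t$, and $P(s',t)\le P(s,t)-(s'-s)\log\xi$ for $s'>s$.
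\item $P(1,0)\le0$ and $0<s(\varphi)\le\delta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Concatenation of loops gives $Z_{jn}^{aa}\ge(Z_n^{aa})^j$, so the upper limit is the supremum. Each $Z_n^{aa}$ is a supremum of finite sums of continuous functions, which proves (i).

For (ii), choose words $u,v$ with $u_1=a$ and $v_1=b'$ such that $ub$ and $va$ are admissible. The injection $\omega\mapsto u\omega v$ gives $Z_n^{bb'}\le CZ^{aa}_{n+|u|+|v|}$. This also shows that $P$ does not depend on $a$.

Part (iii) follows from $\varphi\ge0$ and $\psi_\beta\ge|\beta|\log\xi$. For loops $\beta$ at $a$ of a given length, the intervals $V_{\beta a}$ are disjoint and have length at least $e^{-\psi_\beta}|V_a|$. Hence $P(1,0)\le0$. Finally, there are two distinct loops of equal length at some symbol, so $P(0,0)>0$, and $s(\varphi)>0$ by (i).
\end{proof}

For a finite Borel measure $\mu$ on $[0,1]$ put
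\[
\|\mu\|_s:=\sup_I\frac{\mu(I)}{|I|^s},
\]
the supremum being over non-degenerate intervals. Then $\|\mu\|_u\le\|\mu\|_s$ for $u\le s$, and $\Hc^s(E)\ge\mu(E)/\|\mu\|_s$ for Borel sets $E$. If $\mu$ is carried by the domain of $\phi_\omega$, we write $\phi_\omega\mu$ for its image. By \eqref{der},
\begin{equation}\label{push}
\|\phi_\omega\mu\|_s\le e^{s\psi_\omega}\|\mu\|_s.
\end{equation}
We quote one result, Frostman's lemma \cite[Theorem 8.8]{Ma}.

\begin{lemma}[Frostman]\label{frostman}
For each $s>0$ there is a constant $C_0$ such that every Borel set $E\subseteq[0,1]$ with $\Hc^s(E)>0$ carries a probability measure $\lambda$ with $\|\lambda\|_s\le C_0/\Hc^s(E)$.
\end{lemma}

The next observation lets us dispense with separation conditions.

\begin{lemma}\label{glue}
Let $J_1,\dots,J_l$ be disjoint intervals, $\nu_i$ a probability measure on $J_i$, and $p_i\ge0$. Suppose that $\sum_{J_i\subseteq I}p_i\le C|I|^s$ for every interval $I$, and that $p_i\|\nu_i\|_s\le\epsilon$ for every $i$. Then $\|\sum_ip_i\nu_i\|_s\le C+2\epsilon$.
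\end{lemma}

\begin{proof}
At most two of the $J_i$ meet $I$ without being contained in it, and each of these contributes at most $\epsilon|I|^s$.
\end{proof}

\begin{lemma}\label{bernoulli}
Let $s>0$, let $\B$ be a finite set of loops at $a$ of equal length, and let $(p_\beta)_{\beta\in\B}$ be a probability vector with $p_\beta\le e^{-s\psi_\beta}$. Then there is a probability measure $m$ on $\Lr\cap V_a$ with $\|m\|_s<\infty$ and
\[
m(V_\tau)=p_\tau:=p_{\beta^1}\cdots p_{\beta^j}\qquad\text{for }\tau=\beta^1\cdots\beta^j\in\B^j.
\]
In particular, if $0<s<\delta$, then every set $\Lr\cap V_b$ carries a probability measure $m$ with $\|m\|_s<\infty$.
\end{lemma}

\begin{proof}
Let $m$ be the projection to $[0,1]$ of the Bernoulli measure on $\B^\N$. For $\tau=\beta^1\cdots\beta^j$ put $\Psi(\tau):=\sum_i\psi_{\beta^i}\ge\psi_\tau$. Given an interval $I$ with $|I|<1$, stop each sequence at the first $j$ with $e^{-\Psi(\tau)}\le|I|$. The resulting intervals $V_{\tau a}$ are disjoint, and each has length at least $e^{-\max_\B\psi_\beta}|V_a||I|$. So the number of them whose closures meet $I$ is bounded independently of $I$. Each has $p_\tau\le|I|^s$, whence $\|m\|_s<\infty$. In particular the endpoints of cylinders form a null set, which gives the other properties of $m$.

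If $s<\delta$, then $P(s,0)>0$. So there is a finite set of loops at $b$ of equal length with $Z:=\sum_\beta e^{-s\psi_\beta}>1$, and we take $p_\beta=e^{-s\psi_\beta}/Z$.
\end{proof}

Our arguments do not use the shape of the targets, so we work in greater generality. A \emph{target family} is a decreasing family $U=(U_L)_{L\ge0}$ of relatively open subsets of $\Lambda$ such that $U_{L_0}$ is accessible for some $L_0$. Put
\begin{gather*}
\D(U,\varphi):=\{x\in\Lr:T^nx\in U_{S_n\varphi(x)}\text{ for infinitely many }n\},\\
h_s(L):=\Hc^s(\Lr\cap U_L),\qquad\theta_U(s):=\liminf_{L\to\infty}\frac{-\log h_s(L)}{L}.
\end{gather*}
Define $s_U(\varphi)$ and $\gamma_U$ as before, with $\theta_U$ in place of $\theta_y$. For $s'<s$ we have $h_s\le h_{s'}^{s/s'}\le1$, so
\begin{equation}\label{mono}
\theta_U(s)\ge\frac{s}{s'}\,\theta_U(s').
\end{equation}

\section{Proof of the upper bound}\label{UBS}

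\begin{prop}\label{upper}
For every target family, $\dimH\D(U,\varphi)\le s_U(\varphi)$.
\end{prop}

\begin{proof}
Let $s>s_U(\varphi)$. Choose $s'\in(0,s)$ and a finite $t\in[0,\theta_U(s')]$ with $P(s',t)\le0$. Then $P(s,t)<0$, so Lemma \ref{pressure}(ii) gives
\begin{equation}\label{sum}
\sum_n e^{(s+t)\kappa_n}Z_n^{ab}(s,t)<\infty\qquad\text{for all }a,b\in\A.
\end{equation}
By \eqref{mono}, either $t=0$ or $t<\theta_U(s)$. In both cases there is a constant $C$ with $h_s(L)\le Ce^{-tL}$ for all $L\ge0$.

For $\omega\in\Sigma_n$ let
\[
E_\omega:=\{x\in\Lr\cap V_\omega:T^nx\in U_{S_n\varphi(x)}\}.
\]
Then $T^nE_\omega\subseteq\Lr\cap U_L$, where $L=\max\{0,\varphi_\omega-\kappa_n\}$. By \eqref{der},
\begin{equation}\label{Eomega}
\Hc^s(E_\omega)\le Ce^{(s+t)\kappa_n}e^{-s\psi_\omega-t\varphi_\omega}.
\end{equation}

Let $x\in\D(U,\varphi)$, and suppose first that $S_n\varphi(x)\to\infty$. At all but finitely many hitting times $n$ we have $T^nx\in U_{L_0}$. By Definition \ref{access}(2), the symbol $x_n$ then has a successor in the finite set $F$. Thus there are $a,b\in\A$ such that $x\in E_\omega$ for infinitely many $\omega$ with $\omega_1=a$ and $\omega b$ admissible. For fixed $a$ and $b$, the set of such points has zero $s$-dimensional content, by \eqref{sum} and \eqref{Eomega}.

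Otherwise there is $M\in\N$ with $S_n\varphi(x)\le M$ for all $n$. Since $x$ is radial, there are $a,b\in\A$ such that $x\in V_\omega$ for infinitely many $\omega$ with $\omega_1=a$, $\omega b$ admissible and $\varphi_\omega\le M+\kappa_{|\omega|}$. Such a word of length $n$ satisfies
\[
|V_\omega|^s\le e^{tM}e^{(s+t)\kappa_n}e^{-s\psi_\omega-t\varphi_\omega}.
\]
For fixed $a$, $b$ and $M$, \eqref{sum} again gives a set of zero content.

Hence $\Hc^s(\D(U,\varphi))=0$, and so $\dimH\D(U,\varphi)\le s$.
\end{proof}

\section{Proof of the lower bound}\label{LBS}

Fix a symbol $a$. The lower bound rests on the following property of open sets.

\begin{defn}[Large sets]
Let $s>0$. A relatively open set $G\subseteq\Lambda$ is \emph{$s$-large} if there is $K<\infty$ with the following property. For every word $\omega$ with $\omega a$ admissible, there is a probability measure $\nu$ on $\Lr\cap V_a$ such that $\|\nu\|_s\le K$ and $\phi_\omega\nu$ is carried by $G$.
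\end{defn}

This is a variant of Falconer's large intersection property \cite{F}. The idea of bounding the dimension of a limsup set through the content of its pieces is taken from work on mass transference \cite{KR,Da,EB,He}. The general plan, in which long stretches chosen by a Bernoulli measure alternate with visits to the target, is that of \cite{R}.

There are two steps. Proposition \ref{intersection} shows that a countable intersection of $s$-large sets has dimension at least $s$. Here the difficulty is that a long cylinder may have a very small image. We therefore wait until a radial point comes within reach of a fixed finite set of symbols, and only then steer it back to $a$. Proposition \ref{hitting} shows that the points which hit the target at least once form an $s$-large set. We choose a scale at which the target has large content and place a Frostman measure on it. We then pull this measure back along words stopped when the sum of $\varphi$ reaches that scale.

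\begin{prop}\label{intersection}
If $G_1,G_2,\dots$ are $s$-large, then $\dimH(\Lr\cap\bigcap_qG_q)\ge s$.
\end{prop}

\begin{proof}
Fix $0<u<s$. We construct finite measures $\mu_q$, carried by $\Lr\cap G_q$, such that $\|\mu_q\|_s<\infty$ and
\begin{equation}\label{induct}
\mu_{q+1}(\Lambda)\ge\mu_q(\Lambda)-2^{-q-2},\qquad\|\mu_{q+1}\|_u\le\|\mu_q\|_u+2^{-q}.
\end{equation}
To start, take any $\omega$ with $\omega a$ admissible and put $\mu_1:=\phi_\omega\nu$, where $\nu$ is supplied by the largeness of $G_1$. This is a probability measure.

Suppose that $\mu_q$ has been constructed. It is carried by $\Lr$. So there is a finite set $\C\subseteq\A$ such that all $x$ outside a set of $\mu_q$-measure at most $2^{-q-3}$ have the following property: for infinitely many $n$, the symbol $x_n$ has a successor in $\C$. For each $b\in\C$ fix a word $v^b$ beginning with $b$ such that $v^ba$ is admissible.

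Let $N\geq q$ be a large integer, to be specified below. Call an admissible word $\omega$ \emph{suitable} if
\[
|\omega|\ge N,\qquad\Lambda\cap V_\omega\subseteq G_q,\qquad\omega b\text{ is admissible for some }b\in\C.
\]
Since $G_q$ is open and cylinders shrink to points, the itinerary of every non-exceptional $x\in G_q$ has a suitable prefix. The suitable words with no suitable proper prefix have disjoint cylinders. We may therefore choose a finite set $\W_q$ of them, with cylinders of positive measure, such that
\[
\sum_{\omega\in\W_q}\mu_q(V_\omega)\ge\mu_q(\Lambda)-2^{-q-2}.
\]
For $\omega\in\W_q$ choose $b\in\C$ with $\omega b$ admissible and put $\omega':=\omega v^b$. Let $\nu_\omega:=\phi_{\omega'}\nu$, where $\nu$ is the measure that the largeness of $G_{q+1}$, with constant $K$, assigns to $\omega'$. Define
\[
\mu_{q+1}:=\sum_{\omega\in\W_q}\mu_q(V_\omega)\,\nu_\omega.
\]
This measure is carried by $\Lr\cap G_{q+1}$, has $\|\mu_{q+1}\|_s<\infty$, and satisfies the first inequality in \eqref{induct}. With $n=|\omega|$, \eqref{der} and \eqref{push} give
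\begin{align*}
\mu_q(V_\omega)\|\nu_\omega\|_u
&\le\|\mu_q\|_s\,e^{-s\psi_\omega+s\kappa_n}\cdot Ke^{u\psi_\omega+u\psi_{v^b}}\\
&\le Ce^{s\kappa_n}\xi^{-(s-u)n},
\end{align*}
where $C$ does not depend on $N$ or $\omega$. We take $N$ so large that this is at most $2^{-q-1}$ for all $n\ge N$. Lemma \ref{glue} then gives the second inequality in \eqref{induct}. For $q\ge2$ we also require that $N>|\tau'|$ for all $\tau\in\W_{q-1}$. As $\mu_q$ is carried by the cylinders $V_{\tau'a}$, every word of $\W_q$ then begins with one of the words $\tau'a$.

The compact sets $X_q:=\bigcup_{\omega\in\W_q}\overline{V_\omega}$ therefore decrease. Let $X$ be their intersection. A point of $X$ which is not an endpoint of a cylinder lies in $\Lambda$ and in every $G_q$, and its itinerary contains $a$ infinitely often. So all but countably many points of $X$ lie in $\Lr\cap\bigcap_qG_q$.

If open intervals $I_k$ cover $X$, then they cover some $X_q$. By \eqref{induct},
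\[
\tfrac34\le\mu_{q+1}(X_q)\le(\|\mu_1\|_u+1)\sum_k|I_k|^u.
\]
Hence $\dimH X\ge u$. Letting $u\to s$ completes the proof.
\end{proof}

\begin{prop}\label{hitting}
Let $U$ be a target family and $s>0$. Suppose that $\theta_U(s)<t<\infty$ and $P(s,t)>0$. Then for every $q\in\N$ the set
\[
G_q:=\bigcup_{n\ge q}\ \bigcup_{\omega\in\Sigma_n}\{x\in\Lambda\cap V_\omega:T^nx\in U_{\varphi_\omega}\}
\]
is $s$-large.
\end{prop}

\begin{proof}
The set $G_q$ is relatively open. Since $P(s,t)>0$, there are a finite set $\B$ of loops at $a$ of equal length and a number $\eta>0$ such that
\[
Z:=\sum_{\beta\in\B}e^{-s\psi_\beta-t(\varphi_\beta+\eta)}>1.
\]
Put $p_\beta:=Z^{-1}e^{-s\psi_\beta-t(\varphi_\beta+\eta)}$, and let $m$ be the measure of Lemma \ref{bernoulli}. For $\tau=\beta^1\cdots\beta^j\in\B^j$ write
\[
\Psi(\tau):=\sum_{i=1}^j\psi_{\beta^i},\qquad\Phi(\tau):=\sum_{i=1}^j(\varphi_{\beta^i}+\eta).
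\]
Then $p_\tau=Z^{-j}e^{-s\Psi(\tau)-t\Phi(\tau)}$. Let $R:=\max_{\beta\in\B}(\varphi_\beta+\eta)$.

Let $F$ be the finite set that Definition \ref{access} provides for $U_{L_0}$. For each $f\in F$ fix an admissible word $w^f$ which begins with $a$ and ends with $f$. Put $Q:=\max_{f\in F}(|\psi_{w^f}|+\varphi_{w^f})$.

Now let $\omega$ be any word with $\omega a$ admissible, and set $M:=\varphi_\omega+Q+R$. Since $\theta_U(s)<t$, there are arbitrarily large $L>\max\{L_0,M\}$ with $h_s(L)>e^{-tL}$. Take such an $L$. By Definition \ref{access}(1), the sets
\[
E_f:=\{z\in\Lr\cap U_L:A_{fz_1}=1\},\qquad f\in F,
\]
cover $\Lr\cap U_L$. Hence one of them has content at least $e^{-tL}/\#F$. By Lemma \ref{frostman}, this set $E_f$ carries a probability measure $\lambda$ with
\[
\|\lambda\|_s\le C_0\,\#F\,e^{tL}.
\]
Write $w=w^f$.

Stop each sequence in $\B^\N$ at the first $j$ for which $\Phi(\beta^1\cdots\beta^j)\ge L-M$, and let $\T$ be the finite set of words obtained. Their cylinders are disjoint and $\sum_{\tau\in\T}p_\tau=1$. Each $\tau\in\T\cap\B^j$ satisfies
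\begin{equation}\label{stop}
L-M\le\Phi(\tau)<L-M+R,\qquad j\ge(L-M)/R.
\end{equation}
Define a probability measure on $\Lr\cap V_a$ by
\[
\nu:=\sum_{\tau\in\T}p_\tau\,\phi_{\tau w}\lambda.
\]

We first check that $\phi_\omega\nu$ is carried by $G_q$. Let $x\in\phi_{\omega\tau w}(E_f)$ and $n=|\omega\tau w|$. Then $T^nx\in U_L$, and \eqref{stop} gives
\[
\varphi_{\omega\tau w}\le\varphi_\omega+\Phi(\tau)+Q\le L.
\]
So $T^nx\in U_{\varphi_{\omega\tau w}}$. Also $n\ge q$ once $L$ is large, and hence $x\in G_q$.

Next we bound $\|\nu\|_s$. By \eqref{push} and \eqref{stop},
\begin{align*}
p_\tau\|\phi_{\tau w}\lambda\|_s
&\le Z^{-j}e^{-s\Psi(\tau)-t\Phi(\tau)}\cdot e^{s\Psi(\tau)+sQ}\cdot C_0\,\#F\,e^{tL}\\
&\le C_0\,\#F\,e^{sQ+tM}Z^{-(L-M)/R}.
\end{align*}
Since $Z>1$, this is at most $1$ when $L$ is large. For every interval $I$ we have $\sum_{V_\tau\subseteq I}p_\tau\le m(I)\le\|m\|_s|I|^s$, the sum being over $\T$. Lemma \ref{glue} now gives $\|\nu\|_s\le\|m\|_s+2$, a bound which does not depend on $\omega$.
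\end{proof}

\begin{prop}\label{lower}
For every target family, $\dimH\D(U,\varphi)\ge\min\{s_U(\varphi),\gamma_U\}$.
\end{prop}

\begin{proof}
Let $0<s<\min\{s_U(\varphi),\gamma_U\}$. Then $\theta_U(s)<\infty$ and $P(s,\theta_U(s))>0$. By lower semicontinuity, $P(s,t)>0$ for some $t>\theta_U(s)$. So the sets $G_q$ of Proposition \ref{hitting} are $s$-large. The family $U$ is decreasing and $S_n\varphi\le\varphi_\omega$ on $\Lambda\cap V_\omega$. Hence $\Lr\cap\bigcap_qG_q\subseteq\D(U,\varphi)$, and Proposition \ref{intersection} applies.
\end{proof}

\section{Proof of Theorems \ref{radial} and \ref{main}}\label{deduce}

\begin{proof}[Proof of Theorem \ref{main}]
The sets $U_L:=\Lambda\cap B(y,e^{-L})$ form a target family with $\theta_U=\theta_y$. Suppose that $x\in\D_y(\varphi)\setminus\Lr$. Then $S_n\varphi(x)\to\infty$, so $T^nx\in U_{L_0}$ for infinitely many $n$. Definition \ref{access}(2) makes $x$ radial, a contradiction. Therefore $\D_y(\varphi)=\D(U,\varphi)$, and Propositions \ref{upper} and \ref{lower} give
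\begin{equation}\label{both}
\min\{s_y(\varphi),\gamma_y\}\le\dimH\D_y(\varphi)\le s_y(\varphi).
\end{equation}
By \eqref{mono} and Lemma \ref{pressure}(iii),
\[
s_\infty(\varphi)\le s_y(\varphi)\le\max\{\gamma_y,s_\infty(\varphi)\}.
\]
Both (a) and (b) follow.
\end{proof}

\begin{lemma}\label{cylinders}
Suppose that there are $b\in\A$ and $C\ge1$ such that, for arbitrarily small $r$, the ball $B(y,r)$ contains a cylinder $V_\omega$ with $\omega b$ admissible and $|V_\omega|\ge(r/2)^C$. Then $\theta_y(s)\le Cs$ for $0<s<\delta$. In particular $\gamma_y\ge\delta$.
\end{lemma}

\begin{proof}
Take $m$ on $\Lr\cap V_b$ as in Lemma \ref{bernoulli}, and let $n=|\omega|$. Applying \eqref{push} to $\phi_\omega m$, and then \eqref{der}, we obtain
\[
\Hc^s(\Lr\cap B(y,r))\ge\frac{e^{-s\psi_\omega}}{\|m\|_s}\ge\frac{(r/2)^{Cs}e^{-s\kappa_n}}{\|m\|_s}.
\]
By \eqref{der} we also have $n=O(\log(1/r))$, so $\kappa_n=o(\log(1/r))$.
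\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Let $y\in\Lr$. Apply Lemma \ref{cylinders} with $C=1$ and $r=2|V_\omega|$, where $\omega$ runs over the infinitely many prefixes of the itinerary of $y$ which can be followed by a fixed symbol $b$. We get $\theta_y(s)=s$ for $0<s<\delta$. Since $\theta_y(s)\ge s$ for all $s$ and $s(\varphi)\le\delta$, it follows that $s_y(\varphi)=s(\varphi)\le\gamma_y$. Now use \eqref{both}.
\end{proof}

For full-branched maps the same proof works whenever $y$ lies in the closures of arbitrarily long cylinders. It therefore covers the countably many points which our definition of $\Lambda$ omits.

\begin{proof}[Proof of Corollary \ref{cor}]
In case (i) we have $\varphi_\omega\ge\epsilon(\psi_\omega-\kappa_{|\omega|})$, so $P(s,t)\le P(s+\epsilon t,0)\le0$ for $t\ge1/\epsilon$. In case (ii) we have $P(s,t)\le P(s,0)-t\inf\varphi$. Thus $s_\infty(\varphi)=0$ in both cases. In case (iii), Lemma \ref{cylinders} gives $\gamma_y\ge\delta\ge s_\infty(\varphi)$. So Theorem \ref{main}(a) applies each time. Formula \eqref{jarnik} follows from (i), because $P(-u\psi)\le0$ if and only if $u\ge\delta$, by Lemma \ref{pressure}.
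\end{proof}

\begin{proof}[Proof of Example \ref{powers}]
Let $T$ be the Gauss map restricted to the intervals $V_i=(\frac1{i+1},\frac1i)$ with $i=n^k$, $n\in\N$. We claim that
\[
\theta_0(s)=\max\{s,2s-1/k\}\qquad(0<s<\delta).
\]
Implied constants below do not depend on $N$. For $s>1/k$, covering by the intervals $V_{n^k}$ with $n\ge N$ gives $\Hc^s(\Lambda\cap B(0,N^{-k}))\ll N^{1-2ks}$. Together with $\theta_0(s)\ge s$, this proves one inequality.

For the other, take $m$ from Lemma \ref{bernoulli} and let $\nu:=N^{-1}\sum_{N\le n<2N}\phi_{n^k}m$. The $N$ intervals involved have lengths $\asymp N^{-2k}$, and their centres are spaced $\asymp N^{-k-1}$ apart. Suppose that an interval $I$ contains exactly $j$ of them. If $j\ge2$, then $j/N\le(j/N)^s\ll N^{ks}|I|^s$. If $j=1$, then $j/N\ll N^{2ks-1}|I|^s$. Also $N^{-1}\|\phi_{n^k}m\|_s\ll N^{2ks-1}$. By Lemma \ref{glue}, $\|\nu\|_s\ll N^{ks}+N^{2ks-1}$, which proves the claim. Hence \eqref{jarnik} gives
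\[
\dimH\D_0(\alpha\psi)=\min\left\{\frac{\delta}{1+\alpha},\frac{\delta+\alpha/k}{1+2\alpha}\right\}.
\]

The convergents $p_n/q_n$ of $x$ satisfy $|x-p_n/q_n|\asymp q_n^{-2}T^nx$ and $|(T^n)'(x)|\asymp q_n^2$. By Legendre's theorem, $\D_0(\alpha'\psi)\subseteq J(v)\subseteq\D_0(\alpha''\psi)$ whenever $0<\alpha''<v/2-1<\alpha'$. The stated formula follows by continuity in $\alpha$. Finally,
\[
e^{P(-\psi/k)}\ge\sum_{n\ge1}(n^k+1)^{-2/k}\ge\sum_{n\ge1}\frac1{n^2+1}>1,
\]
so $\delta>1/k$ and the range $2<v<2k\delta$ is non-empty.
\end{proof}

\section{Proof of Theorems \ref{sharp} and \ref{CE}}\label{CES}

All branches in this section are affine and increasing.

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Construction.} Fix $d\in[0,\frac12]$ and put
\[
d_j:=\max\Big\{d,\frac1{j+1}\Big\},\qquad r_k:=\frac12\prod_{j=1}^k2^{-1/d_j}\qquad(j\ge1,\ k\ge0).
\]
Then $r_{k+1}\le r_k/4$ and $r_k\ge2^{-1-k(k+3)/2}$. The interval of level $0$ is $[\frac12,1]$. Each interval of level $k$ has length $r_k$ and contains two closed intervals of level $k+1$, one at each end.

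Let $n_k:=2^{(k+2)^2}$ and $N_k:=2^kn_k$. Divide the middle half of each interval of level $k$ into $n_k$ equal cells. At the centre of each cell place an open interval of length $N_k^{-2}$; it fits because $r_kn_k\ge2$. We call these $N_k$ intervals \emph{generation $k$}. Different generations are disjoint.

In addition, for $j\ge2$ let $W_j$ be the open interval of length $\ell_j\le2^{-j^2}$ centred at the midpoint of $(2^{-j-1},2^{-j})$. The numbers $\ell_j$ will be chosen below, independently of $d$. Let $T=T_d$ map each of these intervals, of both kinds, onto $(0,1)$.

We have $P(-s\psi)=\log(\sum_kN_k^{1-2s}+\sum_j\ell_j^s)$, which is finite exactly when $s>\frac12$. So $s_\infty(\alpha)=\frac12\le\delta$. Also $\Hc^s(\Lambda\cap B(0,2^{-i}))\le\sum_{j\ge i}2^{-sj^2}$ for $i\ge2$, so $\theta_0\equiv\infty$.

\emph{Upper bound.} We claim that for each $\epsilon\in(0,1)$ there is $\eta(\epsilon)\in(0,\epsilon]$, independent of $d$ and of $(\ell_j)$, such that
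\begin{equation}\label{onestep}
s\ge d+\epsilon\ \text{ and }\ \Hc^s(E)\le\eta(\epsilon)\quad\Longrightarrow\quad\Hc^s(T^{-1}E)\le\epsilon.
\end{equation}
Indeed, the intervals of level $k$ cover all generations from $k$ onwards, so
\[
\Hc^s(T^{-1}E)\le\prod_{j=1}^k2^{1-s/d_j}+\Big(\sum_{i<k}N_i+\sum_{j\ge2}2^{-\epsilon j}\Big)\Hc^s(E).
\]
Every factor of the product is at most $2$. If $j+1\ge2/\epsilon$, then $s-d_j\ge\epsilon/2$ and the $j$-th factor is at most $2^{-\epsilon}$. So the product is at most $\epsilon/2$ for some $k$ depending only on $\epsilon$, and \eqref{onestep} follows.

Iterating \eqref{onestep}, we obtain a non-increasing sequence $\eta_n\in(0,1)$, independent of $d$ and of $(\ell_j)$, such that
\[
s\ge d+2^{-n}\ \text{ and }\ \Hc^s(E)\le\eta_n\quad\Longrightarrow\quad\Hc^s(T^{-n}E)\le2^{-n}.
\]
Now choose $\ell_j:=(2^{-j}\eta_{j^2})^j$. Let $s>d$ and $\alpha>0$. For large $n$, the set $E_n:=\Lambda\cap B(0,e^{-n\alpha})$ is covered by the $W_j$ with $j\ge\sqrt n$, and $s\ge1/j$ for these $j$. Hence
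\[
\Hc^s(E_n)\le\sum_{j\ge\sqrt n}2^{-j}\eta_{j^2}\le\eta_n.
\]
Thus $\sum_n\Hc^s(T^{-n}E_n)<\infty$, and so $\dimH\D_0(\alpha)\le d$.

\emph{Lower bound.} Let $0<s<d$. Since $d_j=d$ for large $j$, the number $C_1:=\sup_j2^{-j}r_j^{-s}$ is finite. Let $\rho_k(I)$ be the proportion of the intervals of generation $k$ which are contained in an interval $I$. We show that
\begin{equation}\label{count}
\rho_k(I)\le(4C_1+2)|I|^s.
\end{equation}
This is clear if $|I|\ge\frac12$ or $\rho_k(I)=0$. If $r_j\le|I|<r_{j-1}$ with $1\le j\le k$, then $I$ meets at most two intervals of level $j-1$, so $\rho_k(I)\le4\cdot2^{-j}\le4C_1|I|^s$. In the remaining case $N_k^{-2}\le|I|<r_k$. Then $I$ meets at most two intervals of level $k$, and
\[
\rho_k(I)\le\frac2{N_k}\Big(\frac{2n_k|I|}{r_k}+1\Big)\le4\cdot2^{-k}\Big(\frac{|I|}{r_k}\Big)^s+2|I|^{1/2}\le(4C_1+2)|I|^s.
\]

By Proposition \ref{intersection}, it suffices to show that each set $G_q:=\bigcup_{n\ge q}T^{-n}E_n$ is $s$-large. Given a word $\omega$, let $n:=|\omega|+q+1$. The ball $B(0,e^{-n\alpha})$ contains some $W_j$, and $s<\delta$. By Lemma \ref{bernoulli}, the set $E_n$ therefore carries a probability measure $\lambda$ with $\|\lambda\|_s<\infty$. Choose $k$ so large that $N_k^{2s-1}\|\lambda\|_s\le1$, and let $\nu'$ be the average of the measures $\phi_i\lambda$ over generation $k$. By \eqref{push}, \eqref{count} and Lemma \ref{glue}, we have $\|\nu'\|_s\le4C_1+4$.

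Let $a^q$ be the word consisting of $q$ copies of $a$, and put $\nu:=\phi_{a^q}\nu'$. Then $\nu$ is carried by $\Lambda\cap V_a$, and $\|\nu\|_s$ is bounded independently of $\omega$. Moreover $\phi_\omega\nu$ is carried by $T^{-n}E_n\subseteq G_q$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CE}]
In (i) and (ii) it suffices to find an accessible $y$ with $\theta_y\equiv\infty$, for a map with $P(-s\psi)<\infty$ for all $s>0$. For then $s_y(\alpha)=0$, so $\dimH\D_y(\alpha)=0$ by \eqref{both}, whereas $s(\alpha)>0$ by Lemma \ref{pressure}.

(i) For $n\ge1$ let $I_n:=(2^{-n},2^{-n+1})$. Let $V_n$ be the middle quarter of $I_n$, and let $V_{n'}\subseteq I_n\setminus V_n$ be an open interval of length $2^{-n^2-2}$. Map $V_n$ onto $I_{n+1}$ and $V_{n'}$ onto $I_1$, and set $A_{ij}=1$ when $V_j\subseteq T(V_i)$. All slopes are at least $2$. The matrix is irreducible, and it is aperiodic because $A_{1'1'}=1$. Each symbol has two successors, so $P(-s\psi)\le\log2$ for all $s\ge0$.

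The point $y=\frac34$ has itinerary $123\cdots$, and $V_{12\cdots n}=B(y,4^{-n-1})$. Every other point of $\Lambda$ in this ball lies in a cylinder $V_{12\cdots(l-1)l'}$ with $l>n$. Thus
\[
\Hc^s(\Lambda\cap B(y,4^{-n-1}))\le\sum_{l>n}2^{-sl^2},
\]
and $\theta_y\equiv\infty$.

(ii) Enumerate the rationals in $(0,1)$ as $q_1,q_2,\dots$. Skip $q_k$ if it lies in the closure of an interval already chosen. Otherwise choose an open interval $V_k\subseteq(0,1)$ centred at $q_k$, disjoint from the earlier ones, with $|V_k|\le2^{-k}e^{-1/q_k}$. Map each $V_k$ onto $(0,1)$.

The union of the $V_k$ is dense, and hence so is the union of the cylinders $V_\omega$, $\omega\in\Sigma_n$, for each $n$. These cylinders meet $\Lambda$ and have length at most $2^{-n}$, so $\overline\Lambda=[0,1]$. Also $P(-s\psi)\le\log\sum_k2^{-ks}<\infty$ for $s>0$. Since $|V_k|\le q_k$, an interval $V_k$ which meets $B(0,r)$ has $q_k<2r$. Therefore
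\[
\Hc^s(\Lambda\cap B(0,r))\le e^{-s/(2r)}\sum_k2^{-ks},
\]
and $\theta_0\equiv\infty$.

(iii) We use a map studied in \cite{SV,BT}. Let $\rho=\frac34$ and $V_n:=(\rho^n,\rho^{n-1})$ for $n\ge1$. Map $V_1$ onto $(0,1)$ and, for $n\ge2$, map $V_n$ onto $(0,\rho^{n-2})$. Set $A_{ij}=1$ when $j\ge i-1$.

Under Lebesgue measure the itinerary is a Markov chain with $x_{n+1}-x_n\ge Y_n-1$. Here the $Y_n$ are independent, with $Y_n=j$ with probability $(1-\rho)\rho^j$ for $j\ge0$. Their mean is $3$, so $\liminf x_n/n\ge2$ almost surely. Hence $\D_0(\alpha)$ has full Lebesgue measure for $0<\alpha<2\log\frac43$.

On the other hand $\psi\le\log\frac{16}3$. By Lemma \ref{pressure}(iv), $P(-s\psi)\le(1-s)\log\frac{16}3$ for $0\le s\le1$. Thus $s_0(\alpha)\le s(\alpha)<1$. By Theorem \ref{main}, the point $0$ cannot be accessible.
\end{proof}

\section{Remarks}\label{remarks}

Suppose that $T$ is full-branched and $\sum_i|V_i|=1$. Then $\Lambda$ has full Lebesgue measure, so $\Hc^s(\Lambda\cap B(y,r))\ge r^s$ for all $y\in[0,1]$ and $0<r,s\le1$. Hence $\theta_y(s)=s$ on $(0,1]$, and \eqref{both} gives $\dimH\D_y(\varphi)=s(\varphi)$ for all $y\in[0,1]$. This is the corrected form of \cite[Theorem 4]{R}.

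Irreducibility is no real restriction when $y\in\Lambda$ and $S_n\varphi\to\infty$ everywhere. Every $x\in\D_y(\varphi)$ then visits $V_{y_1}$ infinitely often, so its itinerary eventually stays in the irreducible component of $y_1$. Moreover $T(\D_y(\varphi))\subseteq\D_y(\varphi)$. The dimension is therefore the same as for this component, to which Theorem \ref{main} applies. If the component is trivial or a cycle, the set is countable.

Proposition \ref{intersection} allows several targets at once. Given countably many accessible points $y^i$ and shrinking potentials $\varphi_i$, each pair satisfying Theorem \ref{main}(a), we apply it to all of the corresponding sets $G_q$ and obtain
\[
\dimH\bigcap_i\D_{y^i}(\varphi_i)=\inf_i s_{y^i}(\varphi_i).
\]
Propositions \ref{upper} and \ref{lower} also cover any sequence of radii $r_n$ decreasing to zero: take $\varphi\equiv1$ and $U_L=\Lambda\cap B(y,r_{\lfloor L\rfloor})$.

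Our results say something about inaccessible centres too. Let $y\in[0,1]$ be arbitrary, let $\varphi$ be continuous on $\Lambda$, and fix a symbol $a$. Let $U_L$ be the set of $x\in\Lambda\cap V_a$ for which there is $n\ge0$ with
\[
x_2,\dots,x_{n+1}\ne a\qquad\text{and}\qquad|T^nx-y|<e^{-L-S_n\varphi(x)}.
\]
These sets are relatively open, decreasing and contained in $V_a$, so they form a target family. Splitting an orbit at its last visit to $V_a$ before each hit, we see that $\D(U,\varphi)$ consists exactly of the points of $\D_y(\varphi)$ which visit $V_a$ infinitely often. Propositions \ref{upper} and \ref{lower} apply to this set. In particular its dimension is $s_U(\varphi)$ whenever $s_\infty(\varphi)=0$. What we do not determine, for inaccessible $y$, is the contribution of the orbits which visit each branch only finitely often. Theorem \ref{CE}(iii) shows that it can exceed $s(\varphi)$.

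\end{document}
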